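\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Gpd}{\mathbf{Gpd}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Ana}{\mathrm{Ana}}
\newcommand{\ana}{\mathrm{ana}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gento}{\rightsquigarrow}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}

\title{Anafunctors on arbitrary sites and the size of localisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

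\begin{document}
\maketitle

\begin{abstract}
We show that anafunctors localise internal categories at the weak equivalences
for every singleton pretopology, subcanonical or not, once transformations are
replaced by their germs. We determine the full sub-2-categories that are
localised by fractions in this way. For subcanonical sites we give the exact
condition for the hom-categories to be essentially small; over a topos it is a
bounded form of the axiom WISC. Finally we construct a model of ZF+DC in which
this condition holds for sets, although WISC and Makkai's small cardinality
selection axiom both fail. This confirms a suggestion of Roberts.
\end{abstract}

\section{Introduction}

In the absence of the axiom of choice, a fully faithful and essentially
surjective functor need not have a pseudoinverse. The same defect appears for
categories internal to a category $S$. Given a singleton pretopology $J$ on $S$,
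it is repaired by localising the 2-category $\Cat(S)$, or a full sub-2-category
$C$, at the \emph{$J$-equivalences}: the fully faithful functors that split over
a cover.

Roberts proved that if $J$ is subcanonical and $C$ admits base change along
covers, then this localisation is the bicategory $C_\ana(J)$ of anafunctors
\cite[Theorem 7.2]{R12}. Subcanonicity is already needed there to compose
2-arrows. We dispense with it by taking as 2-arrows the \emph{germs} of
transformations, and we replace base change by a condition that is necessary as
well as sufficient. Roughly, $C$ is \emph{$J$-resolving} if anafunctors and germs
between its objects become functors and natural transformations after
precomposition with $J$-equivalences in $C$ (definition \ref{def:resolving}).

\begin{theorem}\label{thm:A}
Let $J$ be any singleton pretopology on a category $S$. Internal categories,
anafunctors and germs form a bicategory. For a full sub-2-category $C$ of
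$\Cat(S)$ the following are equivalent:
\begin{enumerate}
\item[(a)] the $J$-equivalences in $C$ admit a right calculus of fractions, and
$C\to C_\ana(J)$ is a localisation at them;
\item[(b)] $C$ is $J$-resolving.
\end{enumerate}
These hold whenever $C$ admits base change, and they imply that $C_\ana(J)$ is
also the localisation of $C$ among $(\infty,2)$-categories.
\end{theorem}

There remains the question of size. Roberts showed that, for locally small $S$,
the hom-categories of the localisation are essentially small if the site satisfies
WISC, that is, if each object has a weakly initial set of covers
\cite[Theorem 7.5]{R12}. He suggested that the conclusion is slightly weaker than
the hypothesis \cite[end of \S5]{R12}. We identify what is really needed.

\begin{theorem}\label{thm:B}
Let $(S,J)$ be locally small and subcanonical, and let $C$ be $J$-resolving and
contain $\disc(X_0)$ for each $X\in C$. The localisation of $C$ is locally
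essentially small if and only if, for all $X,Y\in C$, there is a set of covers of
$X_0$ such that each $Y$-valued cocycle on $X_0$ splits on one of them.

If $S$ is a topos with its epimorphisms and $C$ is $\Cat(S)$ or $\Gpd(S)$, this is
equivalent to \emph{bounded WISC}: for all objects $A$ and $F$, a set of covers
of $A$ suffices to refine all covers whose fibres locally embed in $F$.
\end{theorem}

For $S=\Set$ in ZF, the condition also says that the first cohomology $H^1(A,G)$
is a set for every set $A$ and group $G$. Besides WISC, there is a second standard
sufficient condition in this case, the small cardinality selection axiom SCSA of
\cite{Makkai}. Our principal result is that neither is necessary, and that they
can fail together.

\begin{theorem}\label{thm:C}
If ZF is consistent, then so is ZF+DC together with either of the following.
\begin{enumerate}
\item[(a)] The category of anafunctors between any two small categories is
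essentially small, while WISC and SCSA both fail.
\item[(b)] $H^1(\omega_1,\mathbb{Z}/2)$ is a proper class, so that some category
of anafunctors between small groupoids is not essentially small.
\end{enumerate}
\end{theorem}

Thus the smallness of the localisation is a choice principle lying strictly
between ZF and WISC.

Section \ref{sec:context} discusses earlier work. Sections \ref{sec:sites} to
\ref{sec:localising} set up sites, germs and localisations. Theorems \ref{thm:A}
and \ref{thm:B} are proved in section \ref{sec:main}, and section
\ref{sec:examples} gives examples. Theorem \ref{thm:C} is proved in section
\ref{sec:models}, which uses from the earlier sections only the reformulation of
smallness as bounded WISC.

\section{The results in context}\label{sec:context}

Anafunctors are due to Makkai \cite{Makkai}, and were internalised by Bartels
\cite{Bartels}. Later treatments, such as \cite{MZ} for groupoids and \cite{R21}
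for abstract 2-sites, keep subcanonicity or its 2-categorical form, that covers
be co-fully faithful.

Bicategories of fractions were introduced by Pronk \cite{Pronk}, and their
2-arrows have been simplified under various hypotheses in \cite{PS}. Bustillo
Vazquez, Pronk and Szyld proved that their hom-categories are filtered bicolimits
\cite[\S5.1]{BPS}. The bicategorical part of proposition \ref{prop:fractions} is a
special case of their result. We give a different proof, modelled on the argument
for $(\infty,1)$-categories in \cite[\S7.2]{Cisinski}, because it also yields the
$(\infty,2)$-categorical statement. Our three resolving conditions are instances
of conditions (B3)--(B5) in Tommasini's recognition theorem \cite{Tommasini}. That
theorem assumes a calculus of fractions, whereas here one is deduced.

The connection between torsors and choice was studied by Blass \cite{Blass}, from
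whom we borrow the passage from covers to torsors for symmetric groups. The
condition on a topos in theorem \ref{thm:B} is close in spirit to SCSA, but it
concerns one base object at a time.

WISC is not provable in ZF. Van den Berg showed this using Gitik's model (see
\cite{vdBM}), Karagila removed the large cardinals \cite{Karagila}, and Roberts
gave a topos-theoretic counterexample \cite{R15}. The last paper raises again the
comparison of WISC with the smallness of $H^1$, and notes that no separating model
was known. Models in which categories of anafunctors are large have been sketched
on MathOverflow \cite{MO}. We therefore claim no novelty for the phenomenon in
theorem \ref{thm:C}(b), which is included because it takes only a few more lines.

Our models use an Easton product of Cohen forcings with small supports, as
Karagila's does, and lemma \ref{lem:continuity} adapts the continuity lemma of
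Halpern and L\'evy \cite{HL}. The further ingredients are a bound on the supports
of the elements of a small set (lemma \ref{lem:small}), and a choice of parameters
that defeats SCSA while keeping $H^1$ small.

We leave two matters open. We do not decide whether bounded WISC holds in Gitik's
model, and for sites that are not subcanonical we give no exact size criterion.

\section{Sites and internal categories}\label{sec:sites}

Throughout, $J$ is a \emph{singleton pretopology} on $S$. This is a class of
arrows, called \emph{covers}, which contains the isomorphisms and is closed under
composition, and whose pullbacks along all arrows exist and are covers. We assume
these pullbacks are specified. The site is \emph{subcanonical} if each cover is
the coequaliser of its kernel pair. A cover $U\to A$ \emph{refines} an arrow
$P\to A$ if it factors through it. The site satisfies \emph{WISC} if each object
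$A$ has a set of covers such that every cover of $A$ is refined by one of them.

We compute with generalised elements. For an internal category $X$ and a cover
$U\to X_0$, the \emph{base change} $X[U]$ has object of objects $U$. Its arrows are
the triples $(u,\xi,u')$, where $\xi$ is an arrow of $X$ from the image of $u$ to
the image of $u'$. The limits needed are iterated pullbacks of covers, so $X[U]$
always exists in $\Cat(S)$. A full sub-2-category \emph{admits base change} if it
is closed under this operation. We write $\disc(A)$ for the discrete category on
$A$.

\begin{definition}
A functor $f\colon X\to Y$ is a \emph{$J$-equivalence} if it is fully faithful on
generalised elements and, for some cover $U\to Y_0$, the projection $Y[U]\to Y$
factors through $f$ up to natural isomorphism. The class of these is $W_J$. For a
full sub-2-category $C$, we write $W_C$ for the class of $J$-equivalences in $C$.
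\end{definition}

A class $W$ of 1-arrows in a 2-category satisfies the \emph{Ore condition} if, for
each $w\colon A'\to A$ in $W$ and each $f\colon B\to A$, there are
$v\colon B'\to B$ in $W$ and $g\colon B'\to A'$ with $fv\cong wg$. The next lemma
is contained in \cite[\S4 and Theorem 7.1]{R12}, and does not need subcanonicity.

\begin{lemma}\label{lem:WJ}
The class $W_J$ in $\Cat(S)$ contains the equivalences and the projections
$X[U]\to X$. It is closed under composition and isomorphism, consists of
representably fully faithful arrows, and satisfies the Ore condition.
\end{lemma}

\section{Anafunctors and germs}\label{sec:germs}

An \emph{anafunctor} $(U,f)\colon X\gento Y$ is a cover $U\to X_0$ together with a
functor $f\colon X[U]\to Y$. A functor $f\colon X\to Y$ is regarded as the
anafunctor $(X_0,f)$. Anafunctors are composed as spans: $(U,f)\colon X\gento Y$
and $(V,g)\colon Y\gento Z$ give an anafunctor with cover $U\times_{Y_0}V$.

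\begin{definition}
Let $(U,f),(V,g)\colon X\gento Y$. Consider pairs $(T,a)$, where
$T\to U\times_{X_0}V$ is a cover and $a$ is a natural transformation from
$X[T]\to X[U]\xrightarrow{f}Y$ to $X[T]\to X[V]\xrightarrow{g}Y$. Identify $(T,a)$
with $(T',a')$ if $a$ and $a'$ agree on some cover of
$T\times_{U\times_{X_0}V}T'$. An equivalence class is a \emph{germ}
$(U,f)\Rightarrow(V,g)$.
\end{definition}

To compose $(T,a)\colon(U,f)\Rightarrow(V,g)$ with
$(T',b)\colon(V,g)\Rightarrow(V',h)$, restrict both to $T\times_V T'$, which covers
$U\times_{X_0}V'$, and compose there. No descent is involved. This gives a category
$\Ana(X,Y)$; the category axioms will follow from lemma \ref{lem:colim}.

The transformations of \cite{Bartels,R12} are the pairs with $T=U\times_{X_0}V$.

\begin{lemma}\label{lem:subcan}
If $J$ is subcanonical, each germ has exactly one representative with
$T=U\times_{X_0}V$. Hence $\Ana(X,Y)$ is the usual category of anafunctors.
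\end{lemma}

\begin{proof}
Let $(T,a)$ be a representative, and let $t,t'$ be elements of $T$ with the same
image in $U\times_{X_0}V$. Both functors send the arrow $(t,1,t')$ to an identity,
so naturality gives $a(t)=a(t')$. Thus $a\colon T\to Y_1$ descends to
$U\times_{X_0}V$. The descended map is natural because
$X[T]_1\to X[U\times_{X_0}V]_1$ is a cover, hence an epimorphism. It is unique
because covers are epimorphisms.
\end{proof}

\section{Localising at fully faithful arrows}\label{sec:localising}

In this section, and in the proof of theorem \ref{thm:A}, we use choice and
universes freely. A \emph{localisation} of a 2-category $K$ at a class $W$ is a
weak 2-functor $\ell\colon K\to K'$ with the following property: for every
bicategory $D$, precomposition with $\ell$ is a biequivalence from $\Hom(K',D)$ to
the full sub-bicategory of $\Hom(K,D)$ on the weak 2-functors that invert $W$. If
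$W$ admits a right calculus of fractions, there is a localisation which is the
identity on objects \cite[Theorem 21]{Pronk}.

Suppose that $W$ contains the equivalences, is closed under composition and
isomorphism, consists of representably fully faithful arrows, and satisfies the
Ore condition. Let $\cW_X$ be the class of arrows $w\colon X_w\to X$ in $W$. Say
that $w'$ \emph{refines} $w$ if there are an arrow $r$ and an isomorphism
$wr\cong w'$. This is a preorder, and by the Ore condition any two elements have a
common refinement. Since $w$ is fully faithful, $r$ and the isomorphism are unique
up to a unique isomorphism. So $w\mapsto X_w$ is a pseudofunctor $\cW_X\to K$, and
we can form the filtered bicolimit
\[
  P_X(Y)=\operatorname*{bicolim}_{w\in\cW_X^{\mathrm{op}}}K(X_w,Y).
\]
Its objects are pairs $(w,f\colon X_w\to Y)$. An arrow is a 2-arrow between the
restrictions to a common refinement, two such being identified if they agree on a
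further refinement \cite[VI.6]{SGA4}.

\begin{proposition}\label{prop:fractions}
Such a class $W$ admits a right calculus of fractions. For a localisation
$\ell\colon K\to K'$, the assignment $(w,f)\mapsto\ell(f)\ell(w)^{-1}$ gives an
equivalence $P_X(Y)\simeq K'(\ell X,\ell Y)$. Moreover $\ell$ is a localisation
among $(\infty,2)$-categories.
\end{proposition}

\begin{proof}
The only axiom for fractions that has not been assumed concerns lifting a 2-arrow
$wf\Rightarrow wg$ through $w\in W$. By full faithfulness it has a unique lift
$f\Rightarrow g$, which is invertible if the given 2-arrow is. Any lift defined
after precomposition with an arrow of $W$ is a whiskering of this one. So any two
lifts are compatible over an Ore square, as the axiom requires.

The 2-functor $P_X\colon K\to\CAT$ inverts $W$. Indeed, let $v\colon Y'\to Y$ be in
$W$. Then $P_X(v)$ is a filtered bicolimit of fully faithful functors, so it is
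fully faithful. Given $(w,f)$ in $P_X(Y)$, choose an Ore square $fv'\cong vg$ with
$v'\in W$. Then $(w,f)\cong(wv',vg)$, so $P_X(v)$ is essentially surjective.

Let $F\colon K\to\CAT$ invert $W$. By the Yoneda lemma,
\[
  \Hom(P_X,F)\simeq\operatorname*{bilim}_{w\in\cW_X}F(X_w).
\]
The functors $F(w)$ make this diagram equivalent to the constant diagram at
$F(X)$, and $\cW_X$ has contractible nerve. So evaluation at $(\id_X,\id_X)$ is an
equivalence $\Hom(P_X,F)\simeq F(X)$.

Put $Q_X=K'(\ell X,\ell-)$, which also inverts $W$. Writing
$F\simeq\widetilde F\ell$, the universal property and the Yoneda lemma give
\[
  \Hom(Q_X,F)\simeq\Hom(K'(\ell X,-),\widetilde F)\simeq F(X),
\]
by evaluation at $\id_{\ell X}$. Hence the map $P_X\to Q_X$ corresponding to
$\id_{\ell X}$ is an equivalence. The object $(w,\id)$ of $P_X(X_w)$ is carried by
$P_X(w)$ to $(w,w)\cong(\id_X,\id_X)$, and by $P_X(f)$ to $(w,f)$. Naturality
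therefore forces the stated formula.

Finally let $K\to K^\infty$ be the $(\infty,2)$-categorical localisation, that is,
the pushout collapsing each arrow of $W$ to an object. This functor is essentially
surjective. Since $(\infty,2)$-categories form a cartesian closed
$\infty$-category \cite{Rezk}, precomposition identifies the functors
$K^\infty\to\Cat_\infty$ with the full subcategory of functors $K\to\Cat_\infty$
that invert $W$. A filtered colimit in $\Cat_\infty$ of ordinary categories is
their bicolimit, so $P_X$ is still the colimit of the $K(X_w,-)$. The preceding two
paragraphs now apply with $\Cat_\infty$ in place of $\CAT$, using the enriched
Yoneda lemma \cite{Hinich}. They show that the hom-objects of $K^\infty$ are the
$P_X(Y)$. Thus $K^\infty\to K'$ is essentially surjective and locally an
equivalence.
\end{proof}

\section{Anafunctors localise, and when they are small}\label{sec:main}

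By lemma \ref{lem:WJ}, section \ref{sec:localising} applies to $K=\Cat(S)$ and
$W=W_J$.

\begin{lemma}\label{lem:colim}
$\Ana(X,Y)$ is the full subcategory of $P_X(Y)$ on the objects $(X[U]\to X,f)$,
and its inclusion is an equivalence.
\end{lemma}

\begin{proof}
By definition, each $J$-equivalence into $X$ is refined by some $X[U']\to X$. So
every object of $P_X(Y)$ is isomorphic to an anafunctor. Taking
$T=U\times_{X_0}V\times_{X_0}U'$ shows that the $X[T]$, for $T$ a cover of
$U\times_{X_0}V$, are cofinal among the common refinements of $X[U]$ and $X[V]$. In
the same way the covers of $T\times_{U\times_{X_0}V}T'$ are cofinal among the
common refinements of $X[T]$ and $X[T']$. All the projections involved commute
strictly over $X$, so they may serve as the transition functors. The arrows of
$P_X(Y)$ and their composition are then those of section \ref{sec:germs}.
\end{proof}

Take a localisation $\ell\colon\Cat(S)\to K'$ which is the identity on objects. We
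have equivalences $\Phi\colon\Ana(X,Y)\to K'(X,Y)$ with
$\Phi(U,f)=\ell(f)\ell(u)^{-1}$, where $u\colon X[U]\to X$ is the projection. The
commuting square that defines a composite of spans gives an isomorphism
\[
  \Phi\bigl((V,g)\circ(U,f)\bigr)\cong\Phi(V,g)\circ\Phi(U,f).
\]
As each $\Phi$ is fully faithful, there are a unique horizontal composition of
germs and unique coherence cells making $\Phi$ a weak 2-functor with these
constraints and the evident unit constraints. This defines the bicategory
$\Cat_\ana(S,J)$, and $\Phi$ is a biequivalence. So the inclusion
$\alpha\colon\Cat(S)\to\Cat_\ana(S,J)$ of functors among anafunctors is a
localisation at $W_J$. We write $C_\ana(J)$ for the full sub-bicategory on the
objects of $C$.

\begin{definition}\label{def:resolving}
A full sub-2-category $C$ is \emph{$J$-resolving} if the following hold for all
$X,Y\in C$ and all functors $f,g\colon X\to Y$.
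\begin{enumerate}
\item[R1.] Each anafunctor $X\gento Y$ becomes isomorphic to a functor after
precomposition with some $w\in W_C$.
\item[R2.] Each germ $f\Rightarrow g$ becomes the germ of a natural transformation
$fw\Rightarrow gw$ after precomposition with some $w\in W_C$.
\item[R3.] Two natural transformations $f\Rightarrow g$ with the same germ become
equal after precomposition with some $w\in W_C$.
\end{enumerate}
\end{definition}

If $J$ is subcanonical, then R2 and R3 hold with $w=\id$ by lemma
\ref{lem:subcan}, and only R1 remains.

\begin{proof}[Proof of theorem \ref{thm:A}]
The class $W_C$ inherits all the properties in section \ref{sec:localising} except
possibly the Ore condition. That condition is part of (a), and we check that it
follows from (b). Let $w\colon A'\to A$ be in $W_C$ and let $f\colon B\to A$ be in
$C$. Applying R1 to $\alpha(w)^{-1}\alpha(f)$ gives $v\in W_C$ and a functor $g$
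with $\alpha(fv)\cong\alpha(wg)$. We may precompose $v$ and $g$ with further arrows
of $W_C$. Two uses of R2 make this isomorphism and its inverse the germs of natural
transformations, and two uses of R3 make those transformations mutually inverse.

So under either hypothesis, proposition \ref{prop:fractions} applies to $(C,W_C)$.
The induced weak 2-functor $C[W_C^{-1}]\to C_\ana(J)$ is essentially surjective,
and on hom-categories it is
\[
  \operatorname*{bicolim}_{w\colon X_w\to X\text{ in }W_C}C(X_w,Y)\longrightarrow
  \Ana(X,Y),\qquad (w,f)\mapsto\alpha(f)\alpha(w)^{-1}.
\]
These functors are essentially surjective exactly when R1 holds.

Any two objects of the bicolimit are isomorphic to objects $(w,f)$ and $(w,g)$ with
the same $w$. By the Ore condition, the composites $wv$ with $v\in W_C$ are cofinal
among the refinements of $w$. Also, precomposition with $\alpha(w)$ is an
equivalence. So the map on arrows from $(w,f)$ to $(w,g)$ is
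\[
  \operatorname*{colim}_{v}\{\text{natural transformations }fv\Rightarrow gv\}
  \longrightarrow\{\text{germs }f\Rightarrow g\}.
\]
These maps are all surjective exactly when R2 holds, and all injective exactly when
R3 holds; for necessity take $w=\id$. This proves that (a) and (b) are equivalent.
The $(\infty,2)$-categorical assertion comes from proposition \ref{prop:fractions}.

If $C$ admits base change, R1--R3 hold with $w$ of the form $X[T]\to X$, by the
definitions of anafunctor and germ. More generally, it is enough that each
$X[T]\to X$ with $X\in C$ be refined by an arrow of $W_C$.
\end{proof}

We turn to size. A category is \emph{essentially small} if its hom-sets are small
and some set of objects meets every isomorphism class. Lemma \ref{lem:colim} shows
that WISC makes every $\Ana(X,Y)$ essentially small on any locally small site,
since the bicolimit may be taken over a cofinal set.

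For the rest of this section $S$ is locally small and $J$ is subcanonical, so the
hom-sets of $\Ana(X,Y)$ are small by lemma \ref{lem:subcan}. The categories
$\Ana(X,Y)$ are defined without choice, and the arguments below use none.

\begin{definition}
A \emph{$Y$-valued cocycle} on $A$ is an anafunctor $(U,f)\colon\disc(A)\gento Y$.
Write $f(u,u')$ for the image of the arrow $(u,1,u')$. The cocycle \emph{splits}
on a cover $V\to A$ if its pullback to $V$ is isomorphic to a functor. Explicitly,
there are $g\colon V\to Y_0$ and a family of isomorphisms
$\theta(u,v)\colon f(u)\to g(v)$, indexed by $U\times_AV$, with
\begin{equation}\label{eq:split}
  \theta(u',v)\circ f(u,u')=\theta(u,v).
\end{equation}
\end{definition}

Isomorphic cocycles split on the same covers, and $(U,f)$ splits on $U$.

\begin{proposition}\label{prop:split}
$\Ana(\disc(A),Y)$ is essentially small if and only if there is a set of covers of
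$A$ such that each $Y$-valued cocycle splits on one of them. In that case
$\Ana(X,Y)$ is essentially small for every $X$ with $X_0=A$.
\end{proposition}

\begin{proof}
The covers underlying a set of representative cocycles form such a set.

Conversely, let $(U,f)\colon X\gento Y$ be an anafunctor whose restriction to
$\disc(X_0)$ splits on $V$, by means of $g$ and $\theta$. For an arrow
$(v,\xi,v')$ of $X[V]$ put
\[
  g(v,\xi,v')=\theta(u',v')\circ f(u,\xi,u')\circ\theta(u,v)^{-1},
\]
where $u$ and $u'$ lie over the source and target of $\xi$. The right side is a map
$X[U\times_{X_0}V]_1\to Y_1$. By \eqref{eq:split} it does not depend on $u$ or
$u'$, so it descends along the cover $X[U\times_{X_0}V]_1\to X[V]_1$. The functor
axioms hold after pulling back to a cover, and hence they hold. By construction
$\theta$ is an isomorphism $(U,f)\cong(V,g)$. For each $V$ there is only a set of
functors $X[V]\to Y$, which proves both remaining claims.
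\end{proof}

Together with theorem \ref{thm:A}, this proves the first part of theorem
\ref{thm:B}. For the second part, call an arrow $P\to A$ in a topos
\emph{$F$-bounded} if there are an epimorphism $V\to A$ and a monomorphism
$V\times_AP\to V\times F$ over $V$. In $\Set$ this means that each fibre admits an
injection into $F$: take $V$ to be the set of pairs consisting of a point of $A$
and such an injection.

\begin{theorem}\label{thm:topos}
Let $S$ be a locally small topos and $J$ its class of epimorphisms. The following
are equivalent.
\begin{enumerate}
\item[(a)] $\Ana(X,Y)$ is essentially small for all internal categories $X,Y$.
\item[(b)] $\Ana(X,Y)$ is essentially small for all internal groupoids $X,Y$.
\item[(c)] For all $A,F$, the $F$-bounded objects of $S/A$ form an essentially
small category.
\item[(d)] \emph{(Bounded WISC.)} For all $A,F$, there is a set of covers of $A$
such that every $F$-bounded cover of $A$ is refined by one of them.
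\end{enumerate}
For $S=\Set$ in ZF, they are also equivalent to:
\begin{enumerate}
\item[(e)] For each set $A$ and group $G$, the $G$-torsors over $A$ form an
essentially small category; that is, $H^1(A,G)$ is a set.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are immediate.

(b)$\Rightarrow$(c). Let $Y$ be the internal groupoid with object of objects
$\Omega^F$, whose arrows are the bijections between subobjects of $F$. A
$Y$-valued cocycle on $A$ with cover $V$ is a subobject of $V\times F$ with a
descent datum for $V\to A$. Epimorphisms in a topos are of effective descent, so
the cocycle determines an object of $S/A$. Isomorphic cocycles give isomorphic
objects, and every $F$-bounded object arises in this way.

(d)$\Rightarrow$(a). Let $(U,f)$ be a $Y$-valued cocycle on $A$. Consider the
object of pairs $(u,\gamma)$, where $\gamma$ is an isomorphism of $Y$ with source
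$f(u)$. Let $P\to A$ be its quotient by the equivalence relation
$(u,\gamma)\sim(u',\gamma\circ f(u',u))$, for $u,u'$ over the same point of $A$.
This is a cover. Given $u$, each element of the corresponding fibre of $P$ is
$[u,\gamma]$ for a unique $\gamma$. So $U\times_AP$ embeds in $U\times Y_1$ over
$U$, and $P$ is $Y_1$-bounded.

If a cover $V$ has a map $p\colon V\to P$ over $A$, define $\theta$ by
$p(v)=[u,\theta(u,v)]$, and let $g(v)$ be the target of $\theta(u,v)$, which is
independent of $u$. Then \eqref{eq:split} holds, so the cocycle splits on $V$. Now
apply (d) with $F=Y_1$, and proposition \ref{prop:split}.

For sets, (b)$\Rightarrow$(e) because $G$-torsors over $A$ are classified by
$\Ana(\disc(A),\mathbf{B}G)$. For (e)$\Rightarrow$(d) we may assume that $F$ is
nonempty. Put $N=F^\omega$ and fix a point of $N$. If $P\to A$ is an $F$-bounded
cover, then for each $a\in A$ there are injections
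$N\to P_a\times N\to F\times N\cong N$. By the Cantor--Bernstein theorem, the set
$T_a$ of bijections $N\to P_a\times N$ is nonempty. So $\coprod_aT_a\to A$ is a
$\mathrm{Sym}(N)$-torsor. It refines $P$, by evaluating at the fixed point and
projecting to $P_a$. A set of representative $\mathrm{Sym}(N)$-torsors therefore
witnesses (d).
\end{proof}

This completes the proof of theorem \ref{thm:B}.

\section{Examples}\label{sec:examples}

The first example shows that theorem \ref{thm:A} cannot be reduced to the
subcanonical case by passing to sheaves.

\begin{example}
Let $J$ consist of all continuous surjections in $\Top$, and assume choice. The
discrete space $X_0^\delta$ on the points of $X_0$ refines every cover of $X_0$. So
$\Ana(X,Y)$ is equivalent to the category of functors $X[X_0^\delta]\to Y$. The
arrow space of $X[X_0^\delta]$ is the disjoint union of the hom-spaces of $X$.
Hence the localisation of $\Cat(\Top)$ is the 2-category of small categories
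enriched in $\Top$. In particular $\mathbf{B}\mathbb{R}^\delta$ and
$\mathbf{B}\mathbb{R}$ remain inequivalent, although $\mathbb{R}^\delta$ and
$\mathbb{R}$ have the same associated sheaf.
\end{example}

\begin{example}
Theorem \ref{thm:A} also applies to sites whose covering families are not
singletons. For any site $S$, the local epimorphisms form a singleton pretopology
on the category $\widehat S$ of presheaves, in general not subcanonical. Each full
sub-2-category $C$ of $\Cat(S)$ is full in $\Cat(\widehat S)$, and $W_C$ consists of
the fully faithful, locally essentially surjective functors. The theorem says
exactly when anafunctors localise $C$ by fractions.
\end{example}

\begin{example}
Some hypothesis on $C$ is unavoidable. Among Lie groupoids, with surjective
submersions as covers, let $C$ have the two objects $\disc(S^1)$ and
$\mathbf{B}\mathbb{Z}$. Every arrow of $W_C$ is invertible, so localising changes
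nothing. There is just one functor $\disc(S^1)\to\mathbf{B}\mathbb{Z}$, but the
isomorphism classes of anafunctors form $H^1(S^1,\mathbb{Z})=\mathbb{Z}$.
\end{example}

The topos of small sets with an action of a large group is listed in
\cite[end of \S5]{R12} as a site for which smallness of the localisation is
unknown. We can now decide it for every group. Work in ZFC with a Grothendieck
universe $\mathbb{U}$ containing $\omega$, and let \emph{small} mean of cardinality
less than $|\mathbb{U}|$.

\begin{proposition}
Let $G$ be any group, and $S$ the topos of $G$-sets whose underlying set is in
$\mathbb{U}$, with the epimorphisms as covers.
\begin{enumerate}
\item[(a)] $S$ satisfies WISC if and only if the subgroups of $G$ of small index
form a small set.
\item[(b)] The localisation of $\Cat(S)$ is locally essentially small if and only
if, for each small $\kappa$, the subgroups of index at most $\kappa$ form a small
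set.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Given a small weakly initial set of covers of $1$, let $N$ be the kernel of the
action on their disjoint union. It has small index. Each $G/H$ of small size
receives a map from one of these covers, so $N\subseteq H$, and there are few such
$H$. Conversely, if the subgroups of small index form a small set, their
intersection $N$ is normal and of small index. Then $S$ is the topos of
$G/N$-sets, which has enough projectives.

(b) We use theorem \ref{thm:topos}(c). An $F$-bounded object over $A$ has at most
$\kappa=|A\times F|$ elements. So it is a sum of at most $\kappa$ orbits of size at
most $\kappa$, and the condition on $G$ suffices.

Conversely, let $H$ have index at most $\kappa$, and give $\kappa$ the trivial
action. Then $G/H\to1$ is $\kappa$-bounded, as witnessed by the $G$-set $V$ of
injections $G/H\to\kappa$. So these $G/H$ fall into a small set of isomorphism
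classes, and each class accounts for at most $\kappa$ subgroups.
\end{proof}

The group $\mathbb{Z}^{\mathbb{U}}$ considered in \cite{R12} has at least
$|\mathbb{U}|$ subgroups of index $2$, so its localisation is not locally
essentially small.

On the other hand, let $G=\bigoplus_\nu\mathrm{Alt}(\nu)$, the direct sum of the
finitary alternating groups on all small infinite cardinals $\nu$. A subgroup of
index at most an infinite $\kappa$ contains a normal subgroup of index at most
$2^\kappa$. It therefore contains the simple group $\mathrm{Alt}(\nu)$ for each
$\nu>2^\kappa$. So the condition in (b) holds, while the kernels of the projections
violate the condition in (a). This separates WISC from bounded WISC among toposes.
The next section separates them for the category of sets itself.

\section{Two models of ZF}\label{sec:models}

Recall that SCSA asks for a class function assigning to each set $Z$ a bijection
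$Z\to\|Z\|$, such that $\|Z\|$ takes only a set of values as $Z$ ranges over any
isomorphism class. Taking the union of the values on two-element sets, it implies:
\begin{itemize}
\item[$(*)$] There is a set $B$ such that, for every family $(Z_n)_{n\in I}$ of
two-element sets, there is a family of injections $(Z_n\to B)_{n\in I}$.
\end{itemize}

Let $L$ denote a countable transitive model of ZF + $V=L$, and fix an infinite
regular cardinal $\mu$ of $L$.

\begin{theorem}\label{thm:models}
There are transitive models $M$ and $N$ of $\mathrm{ZF}+\mathrm{DC}_{<\mu}$, lying
between $L$ and a class-generic extension $L[G]$, with the following properties.
\begin{enumerate}
\item[(a)] In $M$, bounded WISC holds, the set $\mu$ has no weakly initial set of
covers, and $(*)$ fails.
\item[(b)] In $N$, $H^1(\mu,\mathbb{Z}/2)$ is a proper class.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:C} follows by taking $\mu=\omega_1$, using theorem \ref{thm:topos}
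and the usual translation of forcing arguments into relative consistency proofs.
With $\mu=\omega$, WISC fails in $M$ already for covers of the natural numbers.

\subsection*{The forcing}

A \emph{level} is a regular cardinal $\lambda>\mu$. An \emph{index} of level
$\lambda$ is a tuple $\iota=(\lambda,n,i,\xi)$ with $n<\lambda$, $i<2$ and
$\xi<\lambda^+$. A \emph{condition} is a function $p\in L$ with values in $2$,
defined on a set of pairs $(\iota,\beta)$ with $\beta$ less than the level of
$\iota$. We require that, for each level $\gamma$, fewer than $\gamma$ of these
pairs have level at most $\gamma$. This is Easton's forcing adding $\lambda^+$ Cohen
subsets to each level $\lambda$. Let $G$ be generic. We use the following standard
facts \cite[Theorem 15.18 and its proof]{Jech}.
\begin{enumerate}
\item[F1.] $L[G]$ satisfies ZFC, including Replacement for formulas mentioning $G$.
The forcing theorem holds, and cardinals and cofinalities are preserved.
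\item[F2.] Every sequence in $L[G]$ of fewer than $\mu$ elements of $L$ lies in
$L$.
\item[F3.] If $\gamma$ is a level, every subset of $L$ of size at most $\gamma$ in
$L[G]$ is contained in a set in $L$ of size at most $\gamma$.
\end{enumerate}
Fact F2 holds by closure. Fact F3 holds because the forcing is the product of a
$\gamma^+$-c.c.\ part and a part closed under descending $\gamma$-sequences. From
now on, cardinality and definability refer to $L[G]$. Every element of $L$ is
ordinal definable there.

The generic gives a function $a_\iota\colon\lambda\to2$ for each index $\iota$ of
level $\lambda$. We call these functions \emph{atoms}. Define the \emph{blocks} and
\emph{pairs}
\[
  A_{\lambda,n,i}=\{a_{(\lambda,n,i,\xi)}:\xi<\lambda^+\},\qquad
  T_{\lambda,n}=\{A_{\lambda,n,0},A_{\lambda,n,1}\}.
\]
By density, the atoms are distinct and their proper initial segments lie in $L$.
Moreover each $s\in L\cap2^{<\lambda}$ is extended by $\lambda^+$ atoms of each
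block of level $\lambda$.

A permutation of the indices which lies in $L$ and preserves levels induces an
automorphism of the forcing. It carries $G$ to a generic $G'$ with $L[G']=L[G]$.

\subsection*{The models}

A \emph{position} is a pair $(\lambda,n)$ with $\lambda$ a level and $n<\lambda$.
Let $\cI$ be one of the following two classes of sets of positions.
\begin{itemize}
\item $\cI_M$ consists of the sets in $L$ having fewer than $\lambda$ elements of
level $\lambda$, for each $\lambda$.
\item $\cI_N$ consists of the sets of size less than $\mu$.
\end{itemize}
By F2, both classes lie in $L$, contain all sets of fewer than $\mu$ positions, and
are closed under unions of fewer than $\mu$ members.

An \emph{orientation} on $E\in\cI$ is a function
$(\lambda,n)\mapsto A_{\lambda,n,\sigma(\lambda,n)}$ on $E$, where
$\sigma\colon E\to2$ lies in $L$. Write $o_E$ for the orientation with $\sigma=0$.
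Let $\cO_\kappa$ be the set of all orientations on members of $\cI$ that involve
only levels below $\kappa$. The family of pairs of level below $\kappa$ is
definable from $\cO_\kappa$, and so is the set of atoms of level below $\kappa$.

\begin{definition}
Let $e$ be a set of fewer than $\mu$ atoms, and let $E\in\cI$. A set $x$ is
\emph{supported by $(e,E)$} if, for some $\kappa$, it is ordinal definable from
$\cO_\kappa$, $o_E$ and an enumeration of $e$ of length less than $\mu$. The class
$M_\cI$ consists of the sets $x$ such that each element of the transitive closure
of $\{x\}$ has a support. We put $M=M_{\cI_M}$ and $N=M_{\cI_N}$.
\end{definition}

By F2 the choice of enumeration does not matter. We may always enlarge $\kappa$,
$e$ and $E$. Every orientation on $E$ is supported by $(\varnothing,E)$. All atoms,
blocks, pairs and orientations, and the sets $\cO_\kappa$, belong to $M_\cI$.

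\begin{lemma}\label{lem:ZF}
A subset of $M_\cI$ which is ordinal definable from elements of $M_\cI$ belongs to
$M_\cI$, as does every sequence of fewer than $\mu$ elements of $M_\cI$. The class
$M_\cI$ is a transitive model of $\mathrm{ZF}+\mathrm{DC}_{<\mu}$.
\end{lemma}

\begin{proof}
For the first claim, take the union of the supports of the parameters. For a
sequence, choose a support and a definition for each term, and take the union of
the supports. The sequence of codes and ordinal parameters of the definitions lies
in $L$ by F2. So does the information needed to recover each support from the
union. Hence the union supports the sequence.

Let $V_\theta$ be a rank-initial segment of $L[G]$. By Replacement there is
$\kappa$ such that each element of $M_\cI\cap V_\theta$ is ordinal definable from
$\cO_\kappa$, a member of $\cO_\kappa$, and a sequence of fewer than $\mu$ atoms of
level below $\kappa$. So $M_\cI\cap V_\theta$ is exactly the set of elements of
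$V_\theta$ that are hereditarily definable in this way. It is thus ordinal
definable from $\cO_\kappa$, and belongs to $M_\cI$.

Therefore $M_\cI$ is transitive, almost universal and closed under the G\"odel
operations, so it satisfies ZF \cite[Theorem 13.9]{Jech}. It satisfies
$\mathrm{DC}_{<\mu}$ because $L[G]$ satisfies choice and $M_\cI$ is closed under
sequences of length less than $\mu$.
\end{proof}

\subsection*{Three lemmas on supports}

Let $\bar a=(a_j)$ be a sequence of fewer than $\mu$ atoms, where $a_j$ has level
$\lambda_j$. A \emph{box} around $\bar a$ is a product $\prod_jB_j$, where $B_j$
consists of the atoms in the block of $a_j$ that extend $a_j|\beta_j$, for some
$\beta_j<\lambda_j$. Each $B_j$ has size $\lambda_j^+$. By F2, a box is supported by
$(\varnothing,E)$ whenever $E$ contains the positions of the blocks involved.

\begin{lemma}\label{lem:continuity}
Let $z$ be supported by $(e,E)$, and let $\bar a$ be an injective sequence of fewer
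than $\mu$ atoms outside $e$. Suppose that $L[G]\models\varphi(\bar a,z)$, where
$\varphi$ is a formula of set theory. Then there is a box $B$ around $\bar a$, whose
factors are pairwise disjoint and disjoint from $e$, such that
$L[G]\models\varphi(\bar b,z)$ for all $\bar b\in B$.
\end{lemma}

\begin{proof}
Replace $z$ by its definition, so that the parameters are $\bar a$, $\cO_\kappa$,
$o_E$, an enumeration of $e$, and ordinals. By F2 these all have canonical names.
Let $p\in G$ force the resulting statement.

Choose $\beta_j<\lambda_j$ so large that $a_j|\beta_j$ contains the part of $p$ at
the index of $a_j$, and is not extended by any other atom of level $\lambda_j$ in
$\bar a$ or $e$. This is possible because $\lambda_j>\mu$ is regular. The resulting
box $B$ has the disjointness properties claimed.

Let $\bar b\in B$. Whenever $b_j\ne a_j$, the atom $b_j$ is outside $\bar a$ and
$e$. For each such $j$, choose an atom $c_j$ in the same block which extends the
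part of $p$ at the index of $b_j$, and whose own index is not mentioned in $p$. There
are $\lambda_j^+$ candidates, so we can take the $c_j$ distinct and outside $\bar a$,
$\bar b$ and $e$.

Now permute the indices by disjoint 3-cycles. Put $b_j$ at the index of $a_j$, put
$c_j$ at the index of $b_j$, and put $a_j$ at the index of $c_j$. This permutation
lies in $L$ by F2, and the resulting generic $G'$ contains $p$. Every block is
preserved and the atoms of $e$ are not moved. So under $G'$ the name for $\bar a$
has value $\bar b$, while the other names keep their values. As $L[G']=L[G]$, we
obtain $\varphi(\bar b,z)$.
\end{proof}

The next lemma is the main point. It says that the elements of a small set need no
new atoms of high level.

\begin{lemma}\label{lem:small}
Let $Z\in M_\cI$ be supported by $(e,E_0)$, and let $\lambda$ be a level with
$|Z|<\lambda$. Then each $z\in Z$ is supported by some $(e\cup d,E)$ in which all
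atoms of $d$ have level below $\lambda$.
\end{lemma}

\begin{proof}
Choose a support $(e\cup d\cup\bar a,E)$ for $z$. Here $d$ consists of atoms of
level below $\lambda$, and $\bar a$ is an injective sequence of atoms outside $e$
of level at least $\lambda$. We may assume that $\bar a$ is nonempty, and that $E$
contains $E_0$ and the positions of the blocks of $\bar a$.

Substitute a variable sequence $\bar b$ for $\bar a$ in the definition of $z$. This
gives a function $\Psi$ on the product of those blocks, with value $\varnothing$
wherever the definition fails. The function $\Psi$ is supported by $(e\cup d,E)$,
and $\Psi(\bar a)=z$. If $\Psi$ is constant on a box around $\bar a$, then $z$ is
definable from $\Psi$ and that box, so it is supported by $(e\cup d,E)$.

Suppose not. By lemma \ref{lem:continuity} there is a box $B$ around $\bar a$, with
factors pairwise disjoint and disjoint from $e\cup d$, such that for all
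$\bar b\in B$
\begin{equation}\label{eq:bad}
  \Psi(\bar b)\in Z\quad\text{and}\quad
  \Psi\text{ is not constant on any box around }\bar b.
\end{equation}
Each factor of $B$ has more than $\lambda$ elements, so $B$ contains $\lambda$
sequences with pairwise disjoint ranges. Since $|Z|<\lambda$, two of them, say
$\bar b$ and $\bar c$, satisfy $\Psi(\bar b)=\Psi(\bar c)$. Apply lemma
\ref{lem:continuity} to this equation as a property of $\bar b$, with parameters
supported by $(e\cup d\cup\bar c,E)$. It shows that $\Psi$ is constant on a box
around $\bar b$, contradicting \eqref{eq:bad}.
\end{proof}

Say that $(e,E)$ \emph{avoids} the position $(\lambda,n)$ if $(\lambda,n)\notin E$
and $e$ is disjoint from both blocks in $T_{\lambda,n}$.

\begin{lemma}\label{lem:swap}
If $(e,E)$ avoids $(\lambda,n)$, then it supports neither element of
$T_{\lambda,n}$.
\end{lemma}

\begin{proof}
Suppose that $p\in G$ forces a certain definition from $\cO_\kappa$, $o_E$, $e$ and
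ordinals to yield $A_{\lambda,n,i}$. Call a permutation of indices in $L$ a
\emph{swap} if it is an involution that exchanges the index sets of the two blocks
of $T_{\lambda,n}$ and fixes all other indices.

Any condition $q$ extending $p$ mentions fewer than $\lambda$ indices in these
blocks. So some swap $\rho$ moves all of those indices to ones not mentioned in
$q$, and then $q$ is compatible with $\rho p$. By genericity, $\rho p\in G$ for
some swap $\rho$. That is, $p$ lies in the generic $G'=\rho G$.

Under $G'$ the names for $e$ and $o_E$ keep their values, since $(e,E)$ avoids
$(\lambda,n)$. So does the name for $\cO_\kappa$, since changing $\sigma$ at one
position only permutes the orientations. But the name for $A_{\lambda,n,i}$ has
value $A_{\lambda,n,1-i}$. The same definition thus yields two different sets,
which is absurd.
\end{proof}

\subsection*{Proof of theorem \ref{thm:models}}

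\emph{Bounded WISC holds in $M$.} Let $X,F\in M$. Choose a level
$\gamma\ge|X\times F|$ and put $\lambda=\gamma^+$. Let $D$ be the set of pairs
consisting of a sequence of fewer than $\mu$ atoms of level below $\lambda$ and an
element of $\cO_\lambda$. Then $D\in M$ by lemma \ref{lem:ZF}. We claim that in $M$
every $F$-bounded cover $P\to X$ is refined by the projection $U\to X$ from some
subset $U\subseteq X\times D$ that covers $X$. This suffices, since these subsets
form a set in $M$.

Let $(e,E_0)$ support $P$. Choice in $L[G]$ gives $|P|\le\gamma$. By lemma
\ref{lem:small}, each $t\in P$ has a support $(e\cup d_t,E_t)$ with $d_t$ of level
below $\lambda$. By F3 the sets $E_t$ all belong to a family $\mathcal{E}\in L$ of
at most $\gamma$ members of $\cI_M$. Let $E$ be the set of positions in
$\bigcup\mathcal{E}$ of level at least $\lambda$. These levels are regular and
greater than $\gamma$, so $E\in\cI_M$.

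Fix an enumeration of $e$, and a single $\kappa$ large enough for all $t\in P$. For
$\delta\in D$, let $\mathrm{OD}_\delta$ be the class of sets ordinal definable from
$\cO_\kappa$, $o_E$, that enumeration, and $\delta$. It has a canonical
well-ordering, definable uniformly in $\delta$. Each $t\in P$ lies in some
$\mathrm{OD}_\delta$: let $\delta$ consist of an enumeration of $d_t$ and the part
of $o_{E_t}$ of level below $\lambda$. Put
\[
  U=\{(x,\delta)\in X\times D:P_x\cap\mathrm{OD}_\delta\ne\varnothing\},\qquad
  s(x,\delta)=\min(P_x\cap\mathrm{OD}_\delta).
\]
Both $U$ and $s$ are definable from elements of $M$, so they belong to $M$. The
projection $U\to X$ is onto, and $s\colon U\to P$ is a map over $X$. This proves
the claim.

\medskip
\emph{WISC fails in $M$.} Take any set in $M$ of covers of $\mu$, and a level
$\lambda$ greater than the cardinalities of all their domains. The set
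$\{\lambda\}\times\mu$ is in $\cI_M$, so the cover
$\coprod_{n<\mu}A_{\lambda,n,0}\to\mu$ is in $M$. Suppose that one of the given
covers refines it in $M$. The image of the refining map is then a set $Z\in M$ of
atoms, with $|Z|<\lambda$, which meets $A_{\lambda,n,0}$ for every $n<\mu$.

Let $(e,E)$ support $Z$. As $|e|<\mu$, some $A_{\lambda,n,0}$ with $n<\mu$ is
disjoint from $e$. Pick an atom $a\in Z$ in that block, and apply lemma
\ref{lem:continuity} to the statement $a\in Z$. It shows that $Z$ contains
$\lambda^+$ atoms, a contradiction.

\medskip
\emph{The statement $(*)$ fails in $M$.} Let $B\in M$. Choose a support for each
element of $B$, and a level $\lambda$ above all the levels that occur in them. The
family $(T_{\lambda,n})_{n<\lambda}$ is in $M$. Suppose that $M$ contains a family
of injections $g_n\colon T_{\lambda,n}\to B$, and let $(e,E)$ support this family.
Fewer than $\lambda$ positions of level $\lambda$ are in $E$, and $|e|<\mu$. So
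$(e,E)$ avoids $(\lambda,n)$ for some $n<\lambda$.

The block $A_{\lambda,n,0}$ is $g_n^{-1}(b)$ for some $b\in B$. It is therefore
supported by the union of $(e,E)$ with the chosen support of $b$. This union avoids
$(\lambda,n)$, contradicting lemma \ref{lem:swap}.

\medskip
\emph{$H^1(\mu,\mathbb{Z}/2)$ is a proper class in $N$.} Take any set in $N$ of
$\mathbb{Z}/2$-torsors over $\mu$. Choose a support for each element of each of
them, and a level $\lambda$ above all the levels that occur. The set
$\coprod_{n<\mu}T_{\lambda,n}$ is a $\mathbb{Z}/2$-torsor over $\mu$ in $N$. Suppose
that $f\in N$ is an isomorphism onto it from one of the given torsors $Y$.

A support $(e,E)$ of $f$ has $|e|,|E|<\mu$, so it avoids $(\lambda,n)$ for some
$n<\mu$. Pick $y\in Y$ over $n$. Then $f(y)\in T_{\lambda,n}$ is supported by the
union of $(e,E)$ with the chosen support of $y$, again contradicting lemma
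\ref{lem:swap}. So no set of torsors in $N$ meets every isomorphism class. \qed

\begin{thebibliography}{99}

\bibitem[Bartels 2006]{Bartels}
T.~Bartels, \emph{Higher gauge theory I: 2-bundles}, Ph.D. thesis, University of
California Riverside, 2006, arXiv:math/0410328.

\bibitem[van den Berg--Moerdijk 2014]{vdBM}
B.~van den Berg and I.~Moerdijk, \emph{The axiom of multiple choice and models for
constructive set theory}, J. Math. Log. \textbf{14} (2014), arXiv:1204.4045.

\bibitem[Blass 1983]{Blass}
A.~Blass, \emph{Cohomology detects failures of the axiom of choice}, Trans. Amer.
Math. Soc. \textbf{279} (1983), 257--269.

\bibitem[BPS 2021]{BPS}
P.~Bustillo Vazquez, D.~Pronk and M.~Szyld, \emph{The three F's for bicategories
I: localization by fractions is exact}, arXiv:2112.00205.

\bibitem[Cisinski 2019]{Cisinski}
D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge
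University Press, 2019.

\bibitem[Halpern--L\'evy 1971]{HL}
J.~D.~Halpern and A.~L\'evy, \emph{The Boolean prime ideal theorem does not imply
the axiom of choice}, Proc. Sympos. Pure Math. \textbf{13}, Part I, Amer. Math.
Soc., 1971, 83--134.

\bibitem[Hinich 2020]{Hinich}
V.~Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math.
\textbf{367} (2020), 107129.

\bibitem[Jech 2003]{Jech}
T.~Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem[Karagila 2014]{Karagila}
A.~Karagila, \emph{Embedding orders into the cardinals with $\mathsf{DC}_\kappa$},
Fund. Math. \textbf{226} (2014), 143--156, arXiv:1212.4396.

\bibitem[Makkai 1996]{Makkai}
M.~Makkai, \emph{Avoiding the axiom of choice in general category theory}, J. Pure
Appl. Algebra \textbf{108} (1996), 109--173.

\bibitem[MathOverflow]{MO}
\emph{Non-smallness of the set of anafunctors without AC?}, question and answers on
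MathOverflow.

\bibitem[Meyer--Zhu 2015]{MZ}
R.~Meyer and C.~Zhu, \emph{Groupoids in categories with pretopology}, Theory Appl.
Categ. \textbf{30} (2015), arXiv:1408.5220.

\bibitem[Pronk 1996]{Pronk}
D.~Pronk, \emph{Etendues and stacks as bicategories of fractions}, Compositio Math.
\textbf{102} (1996), 243--303.

\bibitem[Pronk--Scull 2022]{PS}
D.~Pronk and L.~Scull, \emph{Bicategories of fractions revisited: towards small
homs and canonical 2-cells}, Theory Appl. Categ. \textbf{38} (2022),
arXiv:1908.01215.

\bibitem[Rezk 2010]{Rezk}
C.~Rezk, \emph{A Cartesian presentation of weak $n$-categories}, Geom. Topol.
\textbf{14} (2010), 521--571.

\bibitem[Roberts 2012]{R12}
D.~M.~Roberts, \emph{Internal categories, anafunctors and localisations}, Theory
Appl. Categ. \textbf{26} (2012), 788--829, arXiv:1101.2363.

\bibitem[Roberts 2015]{R15}
D.~M.~Roberts, \emph{The weak choice principle WISC may fail in the category of
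sets}, Studia Logica \textbf{103} (2015), 1005--1017, arXiv:1311.3074.

\bibitem[Roberts 2018]{R21}
D.~M.~Roberts, \emph{The elementary construction of formal anafunctors},
arXiv:1808.04552.

\bibitem[SGA4]{SGA4}
M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et
cohomologie \'etale des sch\'emas}, tome 2, Lecture Notes in Math. \textbf{270},
Springer, 1972.

\bibitem[Tommasini 2014]{Tommasini}
M.~Tommasini, \emph{Some insights on bicategories of fractions III: equivalences of
bicategories of fractions}, arXiv:1410.6395.

\end{thebibliography}

\end{document}
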